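\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{{\cal L}}
\def\phi{{\varphi}}

\begin{document}

\title{Direct proofs of the selfdual variational principles for Hamiltonian and other dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Short proofs are given for the two selfdual variational principles of Ghoussoub and Moameni, which produce solutions of dissipative evolutions and of convex Hamiltonian systems under nonlinear boundary conditions. In the first, the solution is read off from a subgradient of a value function. In the second, it is a fixed point of a convex minimization over a product of two balls. Neither proof regularizes the data or passes to the limit along approximate solutions.
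\end{abstract}

\section{Introduction}

Brezis and Ekeland \cite{BE} characterized gradient flows as the zeros of a nonnegative functional on path space, and Ghoussoub and Tzou \cite{GT} constructed such flows by minimization. In \cite{GM1}, Ghoussoub and Moameni established two principles of this kind, modelled on the inclusions
\[
-\dot x(t)\in\partial\phi(t,x(t))\qquad\hbox{and}\qquad -J\dot u(t)\in\partial\phi(t,u(t)),
\]
and allowing for a large class of boundary conditions. Our purpose is to prove both principles without the approximation schemes on which their proofs have relied.

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and let $\|\cdot\|$ be the norm of $L^2_H=L^2(0,T;H)$. Both scalar products are written $\ip{\cdot}{\cdot}$. Let $A^2_H$ be the space of absolutely continuous paths $x:[0,T]\to H$ with $\dot x\in L^2_H$, and for such a path set
\[
d_x=x(0)-x(T),\qquad m_x=\frac{x(0)+x(T)}{2}.
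\]
The following notion comes from \cite{G1}. A star denotes the Legendre transform in all variables other than $t$.

\begin{definition}\rm
A convex lower semi-continuous $L:H\times H\to\R\cup\{+\infty\}$ is an {\it anti-selfdual Lagrangian} if $L^*(p,x)=L(-x,-p)$ for all $x,p\in H$. A {\it time dependent} one is a function $L(t,x,p)$ that is anti-selfdual for each $t\in[0,T]$ and measurable for the product of the Lebesgue and Borel $\sigma$-fields. Its {\it Hamiltonian} is $H_L(t,x,y)=\sup_{p\in H}\{\ip{y}{p}-L(t,x,p)\}$.
\end{definition}

The first principle is \cite[Theorem 1.1]{GM1}.

\begin{theorem}\label{P1}
Let $L$ be a time dependent anti-selfdual Lagrangian and $G$ an anti-selfdual Lagrangian on $H\times H$. Suppose that:
\begin{description}
\item[$(A_1)$] For some $C>0$, $-\infty<\int_0^TL(t,x(t),0)\,dt\le C(1+\|x\|^2)$ for all $x\in L^2_H$.
\item[$(A_2)$] $\int_0^TH_L(t,0,x(t))\,dt\to+\infty$ as $\|x\|\to+\infty$.
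\item[$(A_3)$] $G$ is bounded from below.
\end{description}
Then the functional
\[
I(x)=\int_0^TL(t,x(t),\dot x(t))\,dt+G(d_x,m_x)
\]
has infimum zero on $A^2_H$, and attains it at a path $v$ such that
\begin{equation}\label{sol1}
\left\{\begin{array}{rcl}
(-\dot v(t),-v(t))&\in&\partial L(t,v(t),\dot v(t))\quad\hbox{for a.e. } t,\\
(-m_v,-d_v)&\in&\partial G(d_v,m_v).
\end{array}\right.
\end{equation}
\end{theorem}

The further hypothesis $0\in{\rm Dom}_1(G)$ of \cite{GM1} is automatic, since $G(0,0)=G^*(0,0)=-\inf G$. Separability is not stated in \cite{GM1}. We need it only to conjugate under the integral sign, a step that is also taken there, and section 2.3 shows that the theorem is false without it.

For the second principle, \cite[Theorem 1.2]{GM1}, let $X=\R^N\times\R^N$ and $J(p,q)=(-q,p)$.

\begin{theorem}\label{P2}
Let $\phi:[0,T]\times X\to\R$ be measurable in $t$ for each $u$ and convex in $u$ for a.e. $t$, and let $\psi:X\to\R\cup\{+\infty\}$ be convex and lower semi-continuous. Suppose that:
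\begin{description}
\item[$(B_1)$] $-\alpha(t)\le\phi(t,u)\le\frac{\beta}{2}|u|^2+\gamma(t)$ for all $u\in X$ and a.e. $t$, where $0<\beta<\frac{\pi}{2T}$ and $\alpha,\gamma\in L^2(0,T;\R_+)$.
\item[$(B_2)$] $\int_0^T\phi(t,u)\,dt\to+\infty$ as $|u|\to+\infty$ in $X$.
\item[$(B_3)$] $\psi$ is bounded from below and $\psi(0)<+\infty$.
\end{description}
For $u\in A^2_X$, define the boundary values $a,b\in X$ in either of the following ways:
\[
\hbox{\rm (1)}\quad a=u(T)-u(0),\ \ b=-Jm_u;\qquad\qquad \hbox{\rm (2)}\quad a=u(0),\ \ b=Ju(T).
\]
Then in each case $i=1,2$, the functional
\[
J_i(u)=\int_0^T\big[\phi(t,u)+\phi^*(t,-J\dot u)+\ip{J\dot u}{u}\big]\,dt+\psi(a)+\psi^*(b)-\ip{a}{b}
\]
has infimum zero on $A^2_X$, and attains it at a solution of
\begin{equation}\label{sol2}
\left\{\begin{array}{rcl}
-J\dot u(t)&\in&\partial\phi(t,u(t))\quad\hbox{for a.e. } t,\\
b&\in&\partial\psi(a).
\end{array}\right.
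\end{equation}
\end{theorem}

As in \cite{GM1}, the usual boundary conditions correspond to particular choices of $\psi$, where in Theorem \ref{P1} one takes $G(d,m)=\psi(d)+\psi^*(-m)$.
\begin{itemize}
\item Periodic orbits: $\psi$ is $0$ at the origin and $+\infty$ elsewhere, in Theorem \ref{P1} or in case (1).
\item Anti-periodic orbits: $\psi=0$, in Theorem \ref{P1} or in case (1).
\item A prescribed initial value $x_0$: $\psi(d)=\frac14|d|^2-\ip{d}{x_0}$ in Theorem \ref{P1}.
\item Skew-periodic orbits $u(0)=Ju(T)$: $\psi(a)=\frac12|a|^2$ in case (2).
\end{itemize}

The proof of Theorem \ref{P1} in \cite{GM1} lifts $L$ and $G$ to an anti-selfdual Lagrangian on $A^2_H\times(A^2_H)^*$, regularizes $G$ so that a minimization theorem of \cite{G1} applies, bounds the approximate solutions, and takes a weak limit. The bounds are written out only for $L=\phi(t,x)+\phi^*(t,-p)$. The later \cite[Proposition 3.1]{GM2} treats a general $L$, under slightly different growth conditions, by the same four steps.

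We keep Ghoussoub's idea of finding the solution as a subgradient of a value function (\cite{G1}; see also \cite[Proposition 2.1]{G2}), which goes back to duality for convex Bolza problems \cite{R1}. What changes is the perturbation. In \cite{GM1,GM2} one argument of $L$ and one argument of $G$ are perturbed, so $G$ must first be made continuous in that argument. We perturb both arguments of $L$ and leave $G$ alone. This works because selfduality turns the coercivity of $\int L$ into its continuity at the origin.

Theorem \ref{P2} is proved in \cite{GM1} through two successive approximations, each with its own estimates and its own limit, the innermost problem being solved by the min-max theorem of \cite{BNS}. Case (2) is sketched. The dual action method for the periodic problem also perturbs the Hamiltonian and takes a limit; see \cite[Chapter 3]{MW} and, for inclusions, the recent \cite{DM}. We apply a fixed point theorem once, to the original data, and treat the two cases together. The unknowns $-J\dot u$ and $b$ are confined to two separate balls. The first constraint is shown to be inactive, so the differential inclusion holds exactly, and this in turn shows that the second is inactive.

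The ingredients have known sources. The unknown $-J\dot u$ is the dual variable of Clarke and Ekeland \cite{CE}, the fixed point is Nash's best reply construction in the form of \cite{Gl}, and truncation to a large ball is standard for variational inequalities \cite{HS}. The use of $(B_2)$ through convexity follows \cite[Chapter 3]{MW}. Proposition \ref{W} and the comparison with the zero path are from \cite[Section 3]{GM1}, and are proved again here. Selfdual calculus is also the subject of the monograph \cite{G3}, which we have not consulted; our comparisons are with the papers cited above.

Besides elementary convex analysis and Wirtinger's inequality, we use three classical facts.
\begin{description}
\item[(R)] \cite{R2} Let $Z$ be a separable Hilbert space and let $f:[0,T]\times Z\to\R\cup\{+\infty\}$ be product measurable, with each $f(t,\cdot)$ proper, convex and lower semi-continuous. If $f(\cdot,0)$ and $f^*(\cdot,0)$ are integrable, then $z\mapsto\int_0^Tf(t,z(t))\,dt$ and $z\mapsto\int_0^Tf^*(t,z(t))\,dt$ are Legendre transforms of each other on $L^2_Z$.
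\item[(S)] \cite[Chapter I]{ET} A convex function from a Hilbert space to $\R\cup\{+\infty\}$ that is bounded above near a point has a subgradient at that point.
\item[(K)] (Kakutani--Fan--Glicksberg \cite{F,Gl}) Let $D$ be a nonempty compact convex subset of a Hausdorff locally convex space. If a set-valued map $S$ from $D$ to $D$ has nonempty convex values and a closed graph, then $w\in S(w)$ for some $w\in D$.
\end{description}
Theorem \ref{P1} is proved in section 2 and Theorem \ref{P2} in section 3. The two sections are independent.

\section{Selfdual evolutions with general boundary conditions}

\subsection{The functional on path space}

A function $M$ on $H\times H$ is anti-selfdual when
\begin{equation}\label{asd}
M(x,p)=M^*(-p,-x)=\sup_{y,q}\big\{-\ip{p}{y}-\ip{x}{q}-M(y,q)\big\}.
\end{equation}
The choice $(y,q)=(x,p)$ shows that $M(x,p)+\ip{x}{p}\ge0$, with equality exactly when $(-p,-x)\in\partial M(x,p)$. For $x,v\in A^2_H$, integration by parts gives
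\begin{equation}\label{ibp}
\ip{\dot v}{x}+\ip{v}{\dot x}=-\ip{m_v}{d_x}-\ip{d_v}{m_x}.
\end{equation}
Taking $v=x$, we can write
\[
I(x)=\int_0^T\big[L(t,x,\dot x)+\ip{x}{\dot x}\big]\,dt+\big[G(d_x,m_x)+\ip{d_x}{m_x}\big].
\]
Both brackets are nonnegative. Hence $I\ge0$, and every path $v$ with $I(v)\le0$ is a minimizer satisfying (\ref{sol1}).

The function $L(\cdot,0,0)=L^*(\cdot,0,0)$ is integrable by $(A_1)$. So by (R), the functional $\cL(x,p)=\int_0^TL(t,x(t),p(t))\,dt$ is convex on $L^2_H\times L^2_H$ and satisfies
\begin{equation}\label{lift}
\cL(x,p)=\cL^*(-p,-x).
\end{equation}

\begin{lemma}\label{bdd}
The functional $\cL$ is bounded from below, and is bounded from above near the origin of $L^2_H\times L^2_H$.
\end{lemma}

\paragraph{Proof:} Use (\ref{asd}) for $L(t,\cdot,\cdot)$, first with $y=0$ and $q$ arbitrary, then with $q=0$ and $y=-p/(2C)$. Integrating, and using $(A_1)$ in the second case, we get
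\[
\cL(x,p)\ge\int_0^TH_L(t,0,-x(t))\,dt\qquad\hbox{and}\qquad \cL(x,p)\ge\frac{\|p\|^2}{4C}-C.
\]
Thus $\cL\ge-C$ and, by $(A_2)$, $\cL(z)\to+\infty$ as $\|z\|\to+\infty$. Choose $\rho>0$ such that $\cL(z)\ge\cL(0)+1$ when $\|z\|=\rho$. By convexity $\cL(z)\ge\cL(0)+\|z\|/\rho$ when $\|z\|\ge\rho$, so $\cL(z)\ge\|z\|/\rho-C-1$ for all $z$. Therefore $\cL^*\le C+1$ on the ball of radius $1/\rho$, and by (\ref{lift}) the same is true of $\cL$. $\square$

\subsection{The solution as a subgradient}

\paragraph{Proof of Theorem \ref{P1}:} Consider on $L^2_H\times L^2_H$ the convex function
\[
h(y,q)=\inf_{x\in A^2_H}\big\{\cL(x+y,\dot x+q)+G(d_x,m_x)\big\}.
\]
It is bounded from below, and the choice $x=0$ gives $h\le\cL+G(0,0)$, where $G(0,0)=-\inf G$ is finite. By Lemma \ref{bdd} and (S), $h$ has a subgradient $(-r,-v)$ at the origin. Since $h(0,0)=\inf I\ge0$, we have for all $x\in A^2_H$ and $y,q\in L^2_H$,
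\[
\cL(y,q)+G(d_x,m_x)\ge h(y-x,q-\dot x)\ge-\ip{r}{y-x}-\ip{v}{q-\dot x}.
\]
Move all terms to the right and take the supremum over $(y,q)$. In view of (\ref{lift}), this gives
\begin{equation}\label{key}
\cL(v,r)+\ip{r}{x}+\ip{v}{\dot x}-G(d_x,m_x)\le0\qquad\hbox{for all } x\in A^2_H.
\end{equation}
On the subspace of paths vanishing at $0$ and $T$, the linear form $\ip{r}{x}+\ip{v}{\dot x}$ is then bounded above by $G(0,0)+C$, so it is zero. This says that $r$ is the weak derivative of $v$; thus $v\in A^2_H$ and $\dot v=r$. By (\ref{ibp}), inequality (\ref{key}) now reads
\[
\cL(v,\dot v)-\ip{m_v}{d_x}-\ip{d_v}{m_x}-G(d_x,m_x)\le0.
\]
As $x$ runs over the affine paths, $(d_x,m_x)$ runs over all of $H\times H$. Taking the supremum and using (\ref{asd}) for $G$, we obtain $I(v)=\cL(v,\dot v)+G(d_v,m_v)\le0$. $\square$

\subsection{Example}

Separability was used only to obtain (\ref{lift}), so the proof is valid in any Hilbert space in which that formula holds. The following example, which is not needed elsewhere, shows that some such assumption is necessary.

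Let $H$ have an orthonormal basis $(e_t)_{t\in[0,T]}$, and set
\[
L(t,x,p)=\tfrac12|x|^2-\ip{x}{e_t}+\tfrac12|p-e_t|^2,\qquad G(d,m)=\tfrac12|d|^2+\tfrac12|m|^2.
\]
Both have the form $f(x)+f^*(-p)$ with $f$ convex and continuous, so they are anti-selfdual. For $c>0$, the set $\{(t,x):\ip{x}{e_t}\ge c\}$ is closed. Indeed, if its points $(t_n,x_n)$ converge to $(t,x)$, then eventually $\ip{x}{e_{t_n}}\ge c/2$, so the $t_n$ take finitely many values and eventually equal $t$. The same holds with $-x$ in place of $x$. Hence $L$ is Borel, and it is product measurable because $[0,T]$ has a countable base.

Each $x\in L^2_H$ takes almost all its values in the closed span of countably many $e_s$, so $\ip{x(t)}{e_t}=0$ for a.e. $t$. It follows that $\cL(x,p)=\frac12(\|x\|^2+\|p\|^2+T)$ and $\int_0^TH_L(t,0,x(t))\,dt=\frac12\|x\|^2$. Thus $(A_1)$--$(A_3)$ hold, while $\inf I=T/2$.

\section{Convex Hamiltonian systems with general boundary conditions}

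Fix one of the two cases of Theorem \ref{P2}. For $u\in A^2_X$ write $\xi=-J\dot u$ and $m=m_u$. The pair $(\xi,b)\in L^2_X\times X$ is arbitrary and determines $u$, since $\dot u=J\xi$ and $b$ fixes the constant of integration. Explicitly, in cases (1) and (2) respectively,
\[
u(t)=Jb+\frac{J}{2}\Big(\int_0^t\xi\,ds-\int_t^T\xi\,ds\Big)\qquad\hbox{and}\qquad u(t)=-Jb-J\int_t^T\xi\,ds.
\]
We may therefore define a linear operator $K$ on $L^2_X\times X$ by $K(\xi,b)=(u,a)$. If a sequence of pairs $(\xi,b)$ converges weakly, then the corresponding paths converge pointwise and boundedly, because $X$ is finite dimensional. So $K$ maps weakly convergent sequences to norm convergent ones.

\begin{proposition}\label{W}
In both cases, $\|u-m\|\le\frac{T}{\pi}\|\xi\|$ and $\ip{u}{\xi}+\ip{a}{b}\le\frac{T}{\pi}\|\xi\|^2$.
\end{proposition}

\paragraph{Proof:} The path $u-m$ takes opposite values at $0$ and $T$. Its anti-periodic extension has period $2T$ and mean zero, so Wirtinger's inequality gives the first estimate. Since $J$ is skew-symmetric,
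\[
\int_0^T\ip{m}{\xi}\,dt=\ip{Jm}{u(T)-u(0)}=-\ip{u(0)}{Ju(T)},
\]
which equals $-\ip{a}{b}$ in either case. Hence $\ip{u}{\xi}+\ip{a}{b}=\ip{u-m}{\xi}\le\frac{T}{\pi}\|\xi\|^2$. $\square$

\subsection{A fixed point in a product of balls}

Let $\Phi(u)=\int_0^T\phi(t,u(t))\,dt$ on $L^2_X$. After a change on a null set of times, $\phi$ is continuous in $u$, hence product measurable. By $(B_1)$, both $\phi(t,0)$ and $\phi^*(t,0)$ are at most $\alpha(t)+\gamma(t)$ in absolute value. So (R) applies, and
\begin{equation}\label{Ji}
J_i(u)=\big[\Phi(u)+\Phi^*(\xi)-\ip{u}{\xi}\big]+\big[\psi(a)+\psi^*(b)-\ip{a}{b}\big].
\end{equation}
By Fenchel's inequality and its equality case, $J_i\ge0$ and every zero of $J_i$ solves (\ref{sol2}).

Let $c$ be an upper bound for $\int_0^T\alpha$, $\int_0^T\gamma$, $\psi(0)$ and $-\inf\psi$. Then $(B_1)$ and $(B_3)$ give
\begin{equation}\label{c}
\Phi\le\frac{\beta}{2}\|\cdot\|^2+c,\qquad \Phi^*\ge\frac{1}{2\beta}\|\cdot\|^2-c,\qquad \psi^*\ge-c,\qquad \Phi^*(0)\le c,\qquad \psi^*(0)\le c.
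\end{equation}

\begin{lemma}\label{fix}
For every $R>0$, there exists $u\in A^2_X$ such that
\begin{description}
\item[(i)] $\xi$ minimizes $\Phi^*-\ip{u}{\cdot}$ over the closed ball of radius $R$ in $L^2_X$;
\item[(ii)] $b$ minimizes $\psi^*-\ip{a}{\cdot}$ over the closed ball of radius $R$ in $X$.
\end{description}
\end{lemma}

\paragraph{Proof:} Let $D$ be the product of the two balls. In the weak topology it is compact and metrizable. The function $f(\xi,b)=\Phi^*(\xi)+\psi^*(b)$ is convex, weakly lower semi-continuous and finite at $0$. So for $w\in D$, the set $S(w)$ of minimizers of $f-\ip{Kw}{\cdot}$ over $D$ is nonempty and convex.

Suppose that $w_n\rightharpoonup w$, $z_n\rightharpoonup z$ and $z_n\in S(w_n)$. Then $Kw_n\to Kw$ in norm, so the inequality
\[
f(z_n)-\ip{Kw_n}{z_n}\le f(z')-\ip{Kw_n}{z'}\qquad(z'\in D)
\]
yields $z\in S(w)$. Thus $S$ has a closed graph, and by (K) it has a fixed point $(\xi,b)$. The minimization splits over the two factors of $D$, which gives (i) and (ii). $\square$

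\subsection{Removing the constraints}

\paragraph{Proof of Theorem \ref{P2}:} Take $u$ from Lemma \ref{fix}. We show that both minimizers lie in the interior of their balls when $R$ is large. The constants $R_1$ and $R_2$ below do not depend on $R$.

Comparing with the point $0$ in (i) and (ii), and using (\ref{c}), we find
\[
\ip{u}{\xi}\ge\Phi^*(\xi)-\Phi^*(0)\ge\frac{1}{2\beta}\|\xi\|^2-2c,\qquad \ip{a}{b}\ge\psi^*(b)-\psi^*(0)\ge-2c.
\]
Adding these and applying Proposition \ref{W} gives $\big(\frac{1}{2\beta}-\frac{T}{\pi}\big)\|\xi\|^2\le4c$. Since $\beta<\frac{\pi}{2T}$, we get a bound $\|\xi\|\le R_1$.

Suppose $R>R_1$. An interior minimizer of a convex function is a global one, so (i) gives
\begin{equation}\label{eq1}
\Phi(u)+\Phi^*(\xi)=\ip{u}{\xi}.
\end{equation}
By Proposition \ref{W} and (\ref{c}), it follows that
\[
\Phi(u)\le\frac{T}{\pi}\|\xi\|^2-\ip{a}{b}-\frac{1}{2\beta}\|\xi\|^2+c\le3c,
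\]
and then by convexity,
\[
2\int_0^T\phi\Big(t,\frac m2\Big)\,dt\le\Phi(u)+\Phi(m-u)\le4c+\frac{\beta}{2}\Big(\frac{TR_1}{\pi}\Big)^2.
\]
By $(B_2)$, this bounds $|m|$ independently of $R$. In both cases $|b|\le|m|+\frac12\sqrt{T}\,\|\xi\|$, so we get a bound $|b|\le R_2$.

Now fix $R>\max(R_1,R_2)$. The minimizer in (ii) is then global as well, that is, $\psi(a)+\psi^*(b)=\ip{a}{b}$. Together with (\ref{Ji}) and (\ref{eq1}), this gives $J_i(u)=0$. $\square$

\end{document}
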